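\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Shortcuts for Permutation-Based Closed Testing with Sum Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Closed testing turns a permutation sum test into lower confidence bounds for the true discovery proportion (TDP) that hold for all subsets of $m$ hypotheses at once. The shortcut of Vesely, Finos and Goeman reaches these bounds after a number of iterations that may be of order $2^m$, with no guarantee of accuracy before then. We construct a sequence of valid shortcuts, based on iterated quantiles, that converges to closed testing at rate $n^{-1/2}$. With $B$ permutations, step $n$ costs $O(B^{2n}m\log^2m)$ operations. The rate holds for all data on the scale of the test statistic, and under a margin condition on the scale of the TDP. Under the exponential time hypothesis, this trade-off between accuracy and time is optimal up to a constant factor in the exponent. We also show that exact closed testing at level $\alpha$ is NP-hard as soon as $\lfloor\alpha B\rfloor\geq2$, although for fixed $B$ and smooth data it can be carried out in polynomial time with high probability. In a Gaussian model, our second step already gains a fixed proportion of discoveries that the earlier algorithm cannot gain in subexponential time.
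\end{abstract}

\section{Introduction}\label{intro}
Studies in brain imaging and genomics test many thousands of hypotheses, and the sets worth reporting are often identified only after the data have been seen. Closed testing \citep{closed} suits this situation. It gives a lower confidence bound $d(S)$ for the number of false hypotheses in a set $S$, simultaneously over all $S$ \citep{gw,gs}, and every admissible method of this kind is a closed testing procedure \citep{only}. A natural local test adds up one statistic per hypothesis and calibrates the sum with $B$ permutations, so that no model for the dependence is needed.

The obstacle is that $d(S)$ is an optimum over $2^m$ sets, where $m$ is the number of hypotheses. \citet{vfg} gave a fast bound $d^{(0)}\leq d$ and refined it by branch and bound. Their main theorem states that the successive bounds satisfy $d^{(j)}\leq d^{(j+1)}\leq d^{(m)}=d$, where step $j$ examines up to $2^j$ subspaces. It does not say how much is lost by stopping after polynomially many operations, or whether an exponential search is necessary.

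We answer both questions. Our main result, Theorem~\ref{T:main}, gives bounds
\[d^{(0)}\leq\hat d^{(1)}\leq\hat d^{(2)}\leq\ldots\leq d\]
that reach $d$ in finitely many steps and have an explicit error of order $n^{-1/2}$ at step $n$. For every fixed accuracy, the cost is polynomial in $B$ and nearly linear in $m$. The new device is to average $n$ permutations before searching for the least favourable set, and then to take $n$ nested quantiles. Only sorting is required.

One would prefer an exact shortcut that runs in polynomial time. We prove that none exists unless $\mathrm{P}=\mathrm{NP}$, except when $\alpha B<2$. We then prove that, under the exponential time hypothesis, the exponent in our running time has the best possible order as a function of the accuracy.

Section~\ref{rel} reviews earlier work, and Sections~\ref{sums} and~\ref{closed} set up the problem. Section~\ref{short} introduces the shortcut, Section~\ref{dist} bounds its distance from closed testing, and Section~\ref{iter} gives the iterative version. Lower bounds are in Section~\ref{opt}, sharper results for fixed $B$ in Section~\ref{refine}, and a Gaussian example in Section~\ref{appl}. The appendices contain the algorithm and all proofs.

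\section{Related work}\label{rel}
Exact polynomial shortcuts are known for Simes tests \citep{simes} and for local tests with symmetry and monotonicity properties \citep{dob,tian}. Among permutation tests they are known for the maximum statistic \citep{wy} and, recently, for its lexicographic refinements \citep{corr}. Permutation bounds based on ordered p-values \citep{bnr,andr} use different local tests. For general permutation sum tests, we know of no algorithm that improves on \citet{vfg}, and of no earlier accuracy guarantee or hardness result.

Computing $d(S)$ is a chance-constrained binary program in which the permutations are the scenarios. In that literature, the analogue of $d^{(0)}$ is called the quantile bound. It has been strengthened by Lagrangian duality \citep{ahmed} and by grouping scenarios \citep{deng}. We have not found the iterated quantiles used here in that work.

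The closest complexity results concern agnostic learning of halfspaces with a margin. There, \citet{bds} gave an algorithm whose exponent is roughly the inverse squared margin, and \citet{dkm} proved nearly matching lower bounds. Our proof of Theorem~\ref{T:approx} uses the encoding of cliques by linear inequalities from the latter paper. What we add is a way to realise it with subsets in place of unit vectors, at a fixed level $\alpha$ and with a gap in the TDP.

We also use three standard tools: the potential argument for regularised online optimisation \citep{shalev}, pairwise dependent rounding \citep{dt,srin}, and the principle that random perturbations make pseudopolynomial algorithms exact \citep{bv}.

\section{Permutation sum tests}\label{sums}
Let $M=\{1,\ldots,m\}$, with $m\geq2$, index the hypotheses, and let $N\subseteq M$ index the true ones. For $y\in\mathbb{R}^m$ and $V\subseteq M$, write $y_V=\sum_{i\in V}y_i$, and let $\one_V$ be the indicator vector of $V$. Norms are Euclidean, and $\log$ is the natural logarithm.

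Hypothesis $i$ has observed statistic $t_i$, with large values indicating evidence against it. The data are subjected to $B$ transformations from a group, the first being the identity. The others either are independent uniform draws or list the rest of the group. For $b\in P=\{2,\ldots,B\}$ they give statistics $t_i^b$, and we put $c_i^b=t_i-t_i^b$. We call the vector $c^b$ a \emph{row}.

Fix $\alpha\in(0,1)$ and let $k=\lfloor\alpha B\rfloor$. We assume $k\geq1$, since otherwise nothing can be rejected. For $f:P\to\mathbb{R}$, let $\Q_bf(b)$ be the $k$-th smallest of its $B-1$ values. The sum test rejects the intersection hypothesis indexed by $V$ when
\[\Q_b\,c_V^b>0.\]
This is the test of \citet{vfg}, written without the identity row, which is zero. If the joint distribution of the original and transformed statistics with indices in $N$ is invariant under the group, the test rejects $N$ with probability at most $\alpha$ \citep{hg}.

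Table~\ref{toy} gives a small example that we use below.

\begin{table}[ht]
\centering
\caption{Toy example: the rows $c^b$ for $m=4$, $B=4$ and $\alpha=0.5$, so that $k=2$.}\label{toy}
\begin{tabular}{crrrr}
\toprule
 & $i=1$ & $i=2$ & $i=3$ & $i=4$\\
\midrule
$b=2$ & 2 & $-3$ & 2 & 2\\
$b=3$ & 2 & 2 & $-3$ & 2\\
$b=4$ & 2 & 2 & 2 & $-3$\\
\bottomrule
\end{tabular}
\end{table}

\section{True discovery guarantee}\label{closed}
Let $S\subseteq M$ have size $s\geq1$. For $u\geq0$ define
\[q_u(S)=\max\{|V\cap S|:V\subseteq M,\ \Q_b\,c_V^b\leq u\},\qquad d_u(S)=s-q_u(S).\]
Closed testing reports $d=d_0$, and we write $q=q_0$. If $N$ is not rejected, then $|S\cap N|\leq q(S)$ for every $S$. Hence
\[\Pr\{d(S)\leq|S\setminus N|\text{ for all }S\}\geq1-\alpha.\]
Any procedure bounded above by $d$ inherits this true discovery guarantee. From now on we usually drop $S$ from the notation.

We call $d_u$ closed testing with \emph{tolerance} $u$, since it rejects a set only if the observed sum exceeds the critical value by more than $u$. Tolerance can be read as a loss of signal. If every observed statistic is lowered by $\tau>0$ and closed testing then gives $d'$, we have $d_u\geq\min\{d',s-u/\tau\}$. Indeed, a set attaining $q_u$ either has fewer than $u/\tau$ elements or is not rejected after the shift.

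In the toy example take $S=\{1\}$. The sets containing $1$ have quantile $2$, $4$, $1$ or $3$ according as their size is $1$, $2$, $3$ or $4$. All are rejected, so $d=1$.

\section{Shortcut}\label{short}
For a non-empty collection $\A$ of subsets of $M$, let
\[\lambda(\A)=\min_{V\in\A}\Q_b\,c_V^b.\]
All members of $\A$ are rejected exactly when $\lambda(\A)>0$. \citet{vfg} bound $\lambda$ from below by exchanging the minimum and the quantile. The exchange lets every row choose its own least favourable set, which can be very costly. We make $n$ rows share one set, and define the \emph{bound of order $n$} as
\begin{equation}\label{ell}
\ell_n(\A)=\Q_{b_1}\Q_{b_2}\cdots\Q_{b_n}\ \min_{V\in\A}\ \frac1n\sum_{j=1}^nc_V^{b_j}.
\end{equation}
Each index ranges over all of $P$, and the innermost quantile is taken first.

\begin{lemma}\label{L:valid}
$\ell_1(\A)\leq\ell_n(\A)\leq\lambda(\A)$, with equality throughout if $k=1$ or $|\A|=1$. Moreover, $\ell_n(\A')\geq\ell_n(\A)$ for every non-empty $\A'\subseteq\A$.
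\end{lemma}

Following \citet{vfg}, for $0\leq z\leq s$ and $z\leq v\leq m$ let
\[\V_z=\{V\subseteq M:|V\cap S|\geq z\},\qquad\V_z(v)=\{V\in\V_z:|V|=v\},\]
so that $q=\max\{z:\lambda(\V_z)\leq0\}$. The \emph{shortcut of order $n$} is
\begin{equation}\label{qn}
q^{[n]}=\max\Big\{z:\min_v\ell_n(\V_z(v))\leq0\Big\},\qquad d^{[n]}=s-q^{[n]}.
\end{equation}

\begin{theorem}\label{T:short}
$d^{(0)}=d^{[1]}\leq d^{[n]}\leq d$, and $d^{[n]}$ can be computed in $O(B^nm\log^2m)$ operations.
\end{theorem}

In the toy example, every row has a pair containing $1$ with sum $-1$. Thus $\ell_1(\V_1(2))=-1$ and $d^{(0)}=0$. For the average of two different rows, the smallest such sum is $3/2$. The inner quantile in \eqref{ell} is therefore the second smallest of $-1,3/2,3/2$, whatever $b_1$ is. The values of $\ell_2(\V_1(v))$ for $v=1,\ldots,4$ are $2,3/2,1,3$, and $d^{[2]}=d=1$.

Since Lemma~\ref{L:valid} holds for every collection, $\ell_n$ can also replace the bounding rule in the branch and bound algorithm of \citet{vfg}. On the same subspaces, it gives a result between their $d^{(j)}$ and $d$ at every step $j$.

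\section{Distance from closed testing}\label{dist}
We measure the error against the spread of the permuted statistics. Choose centres $\mu_i$ and weights $w_i\geq0$, possibly depending on the data, such that
\begin{equation}\label{W}
\sum_{i=1}^m\frac{(t_i^b-\mu_i)^2}{w_i}\leq W:=\sum_{i=1}^mw_i\qquad(b\in P),
\end{equation}
with $0/0=0$. Number the hypotheses so that $w_1\geq\ldots\geq w_m$. Such a choice always exists. One option takes $\mu_i$ and $w_i$ as the midpoint and half-length of the range of $(t_i^b)_{b\in P}$. Another takes equal weights $w_i=\sigma$, where
\[\sigma=\min_{\mu}\max_{b\in P}\Big\{\frac1m\sum_{i=1}^m(t_i^b-\mu_i)^2\Big\}^{1/2}.\]
The observed statistics play no part in \eqref{W}. We write
\[c^b=a+r^b,\qquad a_i=t_i-\mu_i,\qquad r_i^b=\mu_i-t_i^b.\]

The key fact is a minimax theorem for quantiles. As the order grows, the exchange of minimum and quantile costs nothing beyond passing to the convex hull. Let $X(\A)$ be the convex hull of $\{\one_V:V\in\A\}$, and let $\lambda^*(\A)=\min_{x\in X(\A)}\Q_b\ip{c^b}{x}$.

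\begin{lemma}\label{L:minimax}
$\lambda^*(\A)-W/(2\sqrt n)\leq\ell_n(\A)\leq\lambda^*(\A)$ for every $\A$ and $n$.
\end{lemma}

The next lemma takes us from the convex hull back to sets.

\begin{lemma}\label{L:round}
Let $x\in[0,1]^m$, let $F=\{i:0<x_i<1\}$, and let $K\subseteq P$ have $k$ elements. There is a set $V$ with $|V\cap S|\geq\lfloor x_S\rfloor$ and
\[\max_{b\in K}\big\{c_V^b-\ip{c^b}{x}\big\}\leq\sqrt{\log k}\ \max_{b\in K}\Big\{\sum_{i\in F}(r_i^b)^2\Big\}^{1/2}.\]
\end{lemma}

Together, the two lemmas bound the tolerance. To convert tolerance into discoveries we use the \emph{margin}
\[\Gamma=\max_{U\subseteq M}\ \min_{b\in P}\ (t_U^b-t_U)\geq0.\]
It is large when some set of hypotheses has an observed sum well below all its permuted sums. Any particular $U$, such as the set of hypotheses with small observed statistics, gives a computable lower bound for $\Gamma$. The shortcut itself does not use $\Gamma$.

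\begin{theorem}\label{T:dist}
Let $u_n=W/(2\sqrt n)+\sqrt{w_1W\log k}$. Then $d^{[n]}\geq d_{u_n}$. If $\Gamma>0$, then also $d-d^{[n]}\leq\lceil s\,u_n/\Gamma\rceil$.
\end{theorem}

With equal weights, the loss in the TDP bound is therefore at most
\[\frac{d-d^{[n]}}{s}\leq\frac{m\sigma}{\Gamma}\Big(\frac1{2\sqrt n}+\sqrt{\frac{\log k}{m}}\Big)+\frac1s.\]

\section{Iterative shortcut}\label{iter}
The second term of $u_n$ comes from rounding, and does not decrease with $n$. We control it by branching on the hypotheses with the largest weights. Let $h_n=\min\{m,\lceil n\log_2B\rceil\}$, and split each $\V_z(v)$ into the non-empty collections
\[\V_z(v,A)=\big\{V\in\V_z(v):V\cap\{1,\ldots,h_n\}=A\big\},\qquad A\subseteq\{1,\ldots,h_n\}.\]
Step $n$ evaluates \eqref{qn} with the minimum taken over both $v$ and $A$. Let $\hat d^{(n)}$ be the largest of the bounds obtained in steps $1,\ldots,n$.

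\begin{theorem}\label{T:main}
For all data, all $S$ and all $n\geq1$:
\begin{enumerate}
\item[(a)] $d^{(0)}\leq d^{[n]}\leq\hat d^{(n)}\leq\hat d^{(n+1)}\leq d$, and $\hat d^{(n)}=d$ once $n\geq m/\log_2B$;
\item[(b)] $\hat d^{(n)}\geq d_u$ with $u=3W/(2\sqrt n)$;
\item[(c)] if $\Gamma>0$, then
\[d-\hat d^{(n)}\leq\Big\lceil\frac{3m\sigma}{2\Gamma}\cdot\frac{s}{\sqrt n}\Big\rceil;\]
\item[(d)] given the weights, $\hat d^{(n)}$ can be computed in $O(B^{2n}m\log^2m)$ operations.
\end{enumerate}
\end{theorem}

By (a), the true discovery guarantee holds at every step, whatever the value of $\Gamma$. By (b), tolerance $\epsilon W$ is reached in time $B^{O(1/\epsilon^2)}m\log^2m$, for every sum test and all data. By (c), if $m\sigma\leq\rho\Gamma$, we come within $\epsilon s+1$ discoveries of closed testing in time $B^{O(\rho^2/\epsilon^2)}m\log^2m$. In neither case does the number of steps depend on $m$ or $B$.

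\section{Optimality}\label{opt}
We now consider arbitrary deterministic algorithms, whose input is $S$ and a rational matrix of statistics. The level $\alpha$ is a fixed rational number. Every matrix can occur: let the data for hypothesis $i$ be $(t_i,t_i^2,\ldots,t_i^B)$, let the statistic be the first coordinate, and use the cyclic shifts.

We use two standard conjectures. The exponential time hypothesis (ETH) implies that, for some $\delta_0>0$, satisfiability of 3-CNF formulas with $\nu$ clauses cannot be decided in time $O(2^{\delta_0\nu})$ \citep{ipz}. The strong exponential time hypothesis (SETH) implies that, for every $\epsilon\in(0,1)$, satisfiability of CNF formulas with $\nu$ variables cannot be decided in time $(2-\epsilon)^\nu$ times a polynomial in their length \citep{ip}.

\begin{theorem}\label{T:exact}
If $k=1$, then $d^{(0)}=d$. In contrast:
\begin{enumerate}
\item[(a)] For every fixed $\alpha$ and $B$ with $k\geq2$, it is NP-hard to distinguish $d=0$ from $d=s$. This holds both for $s=1$ and for $s\geq m/2$.
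\item[(b)] Under ETH there is an absolute constant $\delta>0$ such that, for every fixed $\alpha$ and $B$ with $k\geq2$, no algorithm computes $d$ in time $O((mR)^{\delta k})$ for integer statistics in $[-R,R]$.
\item[(c)] Under SETH, for every $\alpha$ and $\epsilon\in(0,1)$, no algorithm computes $d$ in time $(2-\epsilon)^m$ times a polynomial in the size of the input.
\end{enumerate}
\end{theorem}

Part (c) shows that the factor $2^m$ in the worst-case cost of \citet{vfg} is essentially unavoidable for exact results when $B$ may grow. The instances in (a) have $\Gamma=0$. Without some condition such as the one in Theorem~\ref{T:main}(c), a polynomial shortcut thus cannot be guaranteed to find even one of the discoveries of closed testing, unless $\mathrm P=\mathrm{NP}$.

The next theorem matches both exponents obtained in Section~\ref{iter}.

\begin{theorem}\label{T:approx}
Under ETH there are absolute constants $\delta,C>0$ such that the following statements hold for every $\alpha$ and every rational $\epsilon>0$.
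\begin{enumerate}
\item[(a)] Let $\rho\geq12$, $\epsilon\leq1/48$ and $\rho/\epsilon\geq C$. No algorithm with running time $O((mB)^{\delta\rho^2/\epsilon^2})$ approximates $d$ within $\epsilon s+1$ on all inputs with $0<m\sigma\leq\rho\Gamma$.
\item[(b)] Let $\epsilon\leq1/C$. No algorithm with running time $O((mB)^{\delta/\epsilon^2})$ returns a number in $[d_{\epsilon m},d]$ on all inputs with statistics in $[-1,1]$.
\end{enumerate}
\end{theorem}

In (b) we may take $\mu_i=0$ and $w_i=1$, so that $\epsilon m=\epsilon W$.

\section{Refinements}\label{refine}
If $B$ is held fixed while $m$ grows, we can enumerate the $\binom{B-1}{k}$ sets $K\subseteq P$ of size $k$. Two classical techniques then give sharper results. Their constants are large, so these results are mainly of theoretical interest.

The first technique is linear programming. Let
\[d^*=s-\max_K\Big\lfloor\max\big\{x_S:x\in[0,1]^m,\ \ip{c^b}{x}\leq0\text{ for }b\in K\big\}\Big\rfloor.\]

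\begin{prop}\label{P:lp}
Let $\Delta=\max_{i,b}|r_i^b|$ and $u=\Delta\sqrt{k\log k}$. Then $d_u\leq d^*\leq d$. If $\Gamma>0$, then also $d-d^*\leq\lceil su/\Gamma\rceil$.
\end{prop}

When $m\Delta/\Gamma$ is bounded, the number of discoveries lost is therefore bounded independently of $m$. The second technique, dynamic programming, reaches any tolerance.

\begin{prop}\label{P:dp}
Fix $\alpha$ and $B$. For every $u>0$, a bound $\tilde d$ with $d_u\leq\tilde d\leq d$ can be computed in $O(m^{k+2}(1+W/u)^k)$ operations. Moreover:
\begin{enumerate}
\item[(a)] if the statistics are integers and $u<1$, then $\tilde d=d$;
\item[(b)] if $S$ is fixed and each $t_i$, $i\in S$, has a conditional density at most $\eta$ given all other entries of the matrix, then $\Pr(\tilde d\neq d)\leq s^2\eta u$.
\end{enumerate}
\end{prop}

If $W$ and $\eta$ grow polynomially in $m$, taking $u=1/(m^3\eta)$ in (b) gives full closed testing in polynomial time with probability at least $1-1/m$. By Theorem~\ref{T:exact}(b), an exponent of order $k$ is necessary in (a), under ETH.

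\section{Application to a Gaussian model}\label{appl}
The gain from higher orders is not confined to contrived data. Suppose that each hypothesis has one treated observation, distributed as $\mathcal N(\theta,1)$ with $\theta>0$, and $B-1$ controls distributed as $\mathcal N(0,1)$. All observations are independent. The statistic is the treated observation, and the transformations are the cyclic shifts. We take $S=M$, keep $B$ fixed and let $m\to\infty$. Here $\sigma$ stays bounded, and the set $U=\{i:t_i<0\}$ shows that $m/\Gamma$ stays bounded too.

With $\varphi$ and $\Phi$ the standard normal density and distribution function, let
\[G_n(p)=\theta p-\sqrt{1+1/n}\ \varphi(\Phi^{-1}(p))\qquad(0\leq p\leq1).\]
This function is convex, vanishes at $0$ with slope $-\infty$, and equals $\theta$ at $1$. It therefore has a unique root $p_n\in(0,1)$, and $p_n$ is strictly decreasing in $n$.

By a \emph{branching shortcut of order $n$} we mean any procedure of the following form. For each $z$ it builds a binary tree, possibly depending on the data, whose nodes split on the inclusion of a hypothesis. It declares $q<z$ if $\ell_n(\mathcal L\cap\V_z(v))>0$ for every leaf $\mathcal L$ and every $v$ with non-empty intersection. It reports $s-z+1$ for the least such $z$, and $0$ if there is none.

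\begin{prop}\label{P:gauss}
Almost surely $d/m\to1-p_k$. For $1\leq n\leq k$, the TDP bound of any branching shortcut of order $n$ whose trees have $2^{o(m)}$ leaves converges almost surely to $1-p_n$.
\end{prop}

The algorithm of \citet{vfg} has order one. In this model it stays at $1-p_1$ for any subexponential number of iterations. For $k\geq2$, the shortcut $d^{[2]}$ is strictly better in the limit without any branching, and $d^{[k]}$ attains the limit of closed testing. Table~\ref{lim} gives some values.

\begin{table}[ht]
\centering
\caption{Gaussian model: limiting TDP bounds $1-p_n$ (\%) for $\alpha=0.05$ and $B=200$.}\label{lim}
\begin{tabular}{ccccc}
\toprule
$\theta$ & $n=1$ & $n=2$ & $n=3$ & $n=10$ (closed testing)\\
\midrule
1 & 44.2 & 51.2 & 54.2 & 59.3\\
2 & 80.5 & 87.1 & 89.5 & 92.8\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
Closed testing with permutation sum tests is hard to compute exactly, but it can be approximated to any fixed accuracy in time nearly linear in the number of hypotheses. Iterated quantiles achieve this with an exponent of optimal order, and they keep the true discovery guarantee at every step.

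The results have limits. The lower bounds rest on complexity conjectures and match the upper bounds only up to a constant in the exponent. They concern closed testing for a given list of transformations and a given level, and do not rule out fast procedures built on other local tests. For $B=200$ only the first few orders are practical, and there the worst-case bounds can be far from the actual error. We have not studied the method on real data. Since order two requires sorting only $19{,}900$ distinct sums of two rows, it is the natural candidate for such a study.

\begin{thebibliography}{99}\small
\bibitem[Ahmed et~al.(2017)]{ahmed} Ahmed, S., Luedtke, J., Song, Y. and Xie, W. (2017). Nonanticipative duality, relaxations, and formulations for chance-constrained stochastic programs. \emph{Math. Program.} 162, 51--81.
\bibitem[Andreella et~al.(2023)]{andr} Andreella, A., Hemerik, J., Finos, L., Weeda, W. and Goeman, J. (2023). Permutation-based true discovery proportions for functional magnetic resonance imaging cluster analysis. \emph{Stat. Med.} 42, 2311--2340.
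\bibitem[Beier and V\"ocking(2006)]{bv} Beier, R. and V\"ocking, B. (2006). Typical properties of winners and losers in discrete optimization. \emph{SIAM J. Comput.} 35, 855--881.
\bibitem[Ben-David and Simon(2000)]{bds} Ben-David, S. and Simon, H.~U. (2000). Efficient learning of linear perceptrons. \emph{Adv. Neural Inf. Process. Syst.} 13.
\bibitem[Blanchard et~al.(2020)]{bnr} Blanchard, G., Neuvial, P. and Roquain, E. (2020). Post hoc confidence bounds on false positives using reference families. \emph{Ann. Statist.} 48, 1281--1303.
\bibitem[Corradini et~al.(2026)]{corr} Corradini, G., Wright, M.~N., Foraita, R. and Finos, L. (2026). Power improvements and exact shortcuts for closed permutation maxT testing with discrete data. arXiv:2611.09231.
\bibitem[Deng et~al.(2021)]{deng} Deng, Y., Jia, H., Ahmed, S., Lee, J. and Shen, S. (2021). Scenario grouping and decomposition algorithms for chance-constrained programs. \emph{INFORMS J. Comput.} 33, 757--773.
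\bibitem[Deville and Till\'e(1998)]{dt} Deville, J.-C. and Till\'e, Y. (1998). Unequal probability sampling without replacement through a splitting method. \emph{Biometrika} 85, 89--101.
\bibitem[Diakonikolas et~al.(2019)]{dkm} Diakonikolas, I., Kane, D.~M. and Manurangsi, P. (2019). Nearly tight bounds for robust proper learning of halfspaces with a margin. arXiv:1908.11335.
\bibitem[Dobriban(2020)]{dob} Dobriban, E. (2020). Fast closed testing for exchangeable local tests. \emph{Biometrika} 107, 761--768.
\bibitem[Genovese and Wasserman(2006)]{gw} Genovese, C.~R. and Wasserman, L. (2006). Exceedance control of the false discovery proportion. \emph{J. Amer. Statist. Assoc.} 101, 1408--1417.
\bibitem[Goeman et~al.(2021)]{only} Goeman, J.~J., Hemerik, J. and Solari, A. (2021). Only closed testing procedures are admissible for controlling false discovery proportions. \emph{Ann. Statist.} 49, 1218--1238.
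\bibitem[Goeman et~al.(2019)]{simes} Goeman, J.~J., Meijer, R.~J., Krebs, T.~J.~P. and Solari, A. (2019). Simultaneous control of all false discovery proportions in large-scale multiple hypothesis testing. \emph{Biometrika} 106, 841--856.
\bibitem[Goeman and Solari(2011)]{gs} Goeman, J.~J. and Solari, A. (2011). Multiple testing for exploratory research. \emph{Statist. Sci.} 26, 584--597.
\bibitem[Hemerik and Goeman(2018)]{hg} Hemerik, J. and Goeman, J.~J. (2018). Exact testing with random permutations. \emph{TEST} 27, 811--825.
\bibitem[Impagliazzo and Paturi(2001)]{ip} Impagliazzo, R. and Paturi, R. (2001). On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62, 367--375.
\bibitem[Impagliazzo et~al.(2001)]{ipz} Impagliazzo, R., Paturi, R. and Zane, F. (2001). Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 512--530.
\bibitem[Marcus et~al.(1976)]{closed} Marcus, R., Peritz, E. and Gabriel, K.~R. (1976). On closed testing procedures with special reference to ordered analysis of variance. \emph{Biometrika} 63, 655--660.
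\bibitem[Shalev-Shwartz(2012)]{shalev} Shalev-Shwartz, S. (2012). Online learning and online convex optimization. \emph{Found. Trends Mach. Learn.} 4, 107--194.
\bibitem[Srinivasan(2001)]{srin} Srinivasan, A. (2001). Distributions on level-sets with applications to approximation algorithms. \emph{Proc. 42nd FOCS}, 588--597.
\bibitem[Tian et~al.(2023)]{tian} Tian, J., Chen, X., Katsevich, E., Goeman, J. and Ramdas, A. (2023). Large-scale simultaneous inference under dependence. \emph{Scand. J. Stat.} 50, 750--796.
\bibitem[Vesely et~al.(2023)]{vfg} Vesely, A., Finos, L. and Goeman, J.~J. (2023). Permutation-based true discovery guarantee by sum tests. \emph{J. R. Stat. Soc. B} 85, 664--683. arXiv:2102.11759.
\bibitem[Westfall and Young(1993)]{wy} Westfall, P.~H. and Young, S.~S. (1993). \emph{Resampling-Based Multiple Testing}. Wiley.
\end{thebibliography}

\appendix

\section{Algorithmic implementation}\label{alg}
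Fix $z$ and a feasible $A\subseteq\{1,\ldots,h\}$, where $h=0$ if there is no branching. Call the indices above $h$ free. For $y\in\mathbb{R}^m$, we minimise $y_V$ over $\V_z(v,A)$ as in \citet{vfg}. Start from $A$, add the $\max\{0,z-|A\cap S|\}$ free elements of $S$ with the smallest $y_i$, and fill up to size $v$ with the smallest remaining free elements.

This rule is optimal. A feasible set that omits one of the selected elements of $S$ contains an unselected free element of $S$, and exchanging the two does not increase its sum. Sorting and cumulative sums give the minima for all $v$ in $O(m\log m)$ operations.

The vector $(\ell_n(\V_z(v,A)))_v$ is the output of $\textsc{Bound}(0,0)$, where $\textsc{Bound}(y,j)$ is defined recursively:
\begin{enumerate}
\item If $j=n$, return the vector of minima of $y_V/n$ over $\V_z(v,A)$.
\item Otherwise, compute $\textsc{Bound}(y+c^b,j+1)$ for each $b\in P$, and return the $k$-th smallest value in each coordinate.
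\end{enumerate}
The recursion has at most $B^n$ nodes. With linear-time selection, each costs $O(m\log m)$ when the work of taking quantiles is charged to the children.

By Lemma~\ref{L:valid}, $\min_{v,A}\ell_n(\V_z(v,A))$ is non-decreasing in $z$, and it is at most zero for $z=0$. Binary search therefore finds its last non-positive value in $O(\log m)$ evaluations. The total cost is
\begin{equation}\label{cost}
O(2^hB^nm\log^2m).
\end{equation}

\section{Proofs}
We repeatedly use that $\Q$ is monotone, and that $\Q_b\{\beta f(b)+\gamma\}=\beta\,\Q_bf(b)+\gamma$ for constants $\beta\geq0$ and $\gamma$. In particular,
\begin{equation}\label{sep}
\Q_{b_1}\cdots\Q_{b_n}\frac1n\sum_{j=1}^nf(b_j)=\Q_bf(b).
\end{equation}
Also, $\Q_bf(b)\leq u$ if and only if $f\leq u$ on some set $K\subseteq P$ of size $k$.

\subsection*{Lemma \ref{L:valid}}
\begin{proof}
Let $g(y)=\min_{V\in\A}y_V$. For each $V\in\A$,
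\[\frac1n\sum_jg(c^{b_j})\leq g\Big(\frac1n\sum_jc^{b_j}\Big)\leq\frac1n\sum_jc_V^{b_j}.\]
Taking iterated quantiles and using \eqref{sep} gives $\ell_1\leq\ell_n\leq\Q_bc_V^b$. Now minimise over $V$. If $|\A|=1$, then $\ell_1=\lambda$ by definition. The same holds if $k=1$, since then $\Q$ is a minimum and the two minima commute. Finally, shrinking $\A$ cannot decrease $g$.
\end{proof}

\subsection*{Theorem \ref{T:short}}
\begin{proof}
The inequalities follow from Lemma~\ref{L:valid}, and the cost is \eqref{cost} with $h=0$. The single-step bound of \citet{vfg} for $\V_z(v)$ is the $(k+1)$-th smallest of the minima over $\V_z(v)$ of all $B$ rows, including the identity. The identity contributes zero. Their bound is therefore positive exactly when $\ell_1(\V_z(v))$ is, so $d^{(0)}=d^{[1]}$.
\end{proof}

\subsection*{Lemma \ref{L:minimax}}
\begin{proof}
Write $X=X(\A)$ and $g(y)=\min_{V\in\A}y_V=\min_{x\in X}\ip{y}{x}$. For each $x\in X$ we have $g(y)\leq\ip{y}{x}$, so \eqref{sep} gives $\ell_n\leq\Q_b\ip{c^b}{x}$. This proves the upper bound.

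For the lower bound, let $\beta>0$ and define
\[\psi(x)=\beta\sum_iw_i(x_i-\tfrac12)^2,\qquad\Psi(y)=\min_{x\in X}\{\ip{y}{x}+\psi(x)\}.\]
Since $0\leq\psi\leq\beta W/4$ on $X$, we have $\Psi(0)\geq0$ and $g\geq\Psi-\beta W/4$.

Fix $y$, and let $x^*$ attain the minimum that defines $\Psi(y+a)$. As $X$ is convex and $\psi$ is quadratic, first-order optimality gives, for all $x\in X$,
\[\ip{y+a}{x}+\psi(x)\geq\ip{y+a}{x^*}+\psi(x^*)+\beta\sum_iw_i(x_i-x_i^*)^2.\]
Completing the square in each coordinate and using \eqref{W}, we also have
\[\ip{r^b}{x}+\beta\sum_iw_i(x_i-x_i^*)^2\geq\ip{r^b}{x^*}-\sum_i\frac{(r_i^b)^2}{4\beta w_i}\geq\ip{r^b}{x^*}-\frac{W}{4\beta}.\]
Add $\ip{r^b}{x}$ to the first inequality, apply the second, and minimise over $x$. This yields
\[\Psi(y+c^b)\geq\ip{y}{x^*}+\psi(x^*)+\ip{c^b}{x^*}-\frac W{4\beta}\geq\Psi(y)+\ip{c^b}{x^*}-\frac W{4\beta}.\]
The point $x^*$ does not depend on $b$, and $\Q_b\ip{c^b}{x^*}\geq\lambda^*$. Hence, for every $y$,
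\[\Q_b\Psi(y+c^b)\geq\Psi(y)+\lambda^*-\frac W{4\beta}.\]
Applying this $n$ times, starting from the innermost quantile, gives
\[n\ell_n\geq\Q_{b_1}\cdots\Q_{b_n}\Psi\Big(\sum_jc^{b_j}\Big)-\frac{\beta W}4\geq n\lambda^*-\frac{nW}{4\beta}-\frac{\beta W}4.\]
Take $\beta=\sqrt n$.
\end{proof}

\subsection*{Lemma \ref{L:round}}
\begin{proof}
We round $x$ at random. While two coordinates $i,j\in S$ are fractional, consider the segment in $[0,1]^m$ along which only they vary and $x_i+x_j$ is constant. Move to one of its two ends, with probabilities that preserve the mean. Each move makes at least one more coordinate integral. Then round the remaining fractional coordinates one at a time, again preserving the mean.

At most one of these last coordinates lies in $S$, so the result $\xi=\one_V$ has $|V\cap S|\geq\lfloor x_S\rfloor$. Also, $E\xi=x$, and $\xi=x$ outside $F$.

Let $y$ be a vector whose entries are all non-negative or all non-positive, and put $G(x)=\prod_i\{1+x_i(e^{y_i}-1)\}$. This function is affine in each coordinate. It is concave along each pairwise move, since its second derivative there is $-2(e^{y_i}-1)(e^{y_j}-1)$ times a positive number. By Jensen's inequality, followed by Hoeffding's lemma for each factor,
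\[Ee^{\ip{y}{\xi}}=EG(\xi)\leq G(x)\leq\exp\{\ip{y}{x}+\|y\|^2/8\}.\]
For general $y$, separate the positive and negative entries and apply the Cauchy--Schwarz inequality. This gives $Ee^{\ip{y}{\xi-x}}\leq e^{\|y\|^2/4}$.

Let $D^2=\max_{b\in K}\sum_{i\in F}(r_i^b)^2$, and take $y$ equal to $\beta r^b$ on $F$ and zero elsewhere, with $\beta>0$. Since $E\ip{a}{\xi-x}=0$,
\[E\max_{b\in K}\ip{c^b}{\xi-x}=E\max_{b\in K}\ip{r^b}{\xi-x}\leq\frac1\beta\log\sum_{b\in K}Ee^{\beta\ip{r^b}{\xi-x}}\leq\frac{\log k}\beta+\frac{\beta D^2}4.\]
The infimum over $\beta$ is $D\sqrt{\log k}$, and some realisation of $\xi$ is no worse than the mean.
\end{proof}

\subsection*{Theorem \ref{T:dist}}
\begin{proof}
We prove a slightly more general form of the first claim. Suppose that $\ell_n(\A)\leq0$ for a collection $\A\subseteq\V_z$ whose members all have the same intersection with $\{1,\ldots,h\}$, where $0\leq h<m$. By Lemma~\ref{L:minimax}, there are $x\in X(\A)$ and $K\subseteq P$ of size $k$ with
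\begin{equation}\label{xK}
x_S\geq z,\qquad\ip{c^b}{x}\leq\frac W{2\sqrt n}\quad(b\in K).
\end{equation}
Only coordinates above $h$ can be fractional, and \eqref{W} gives $\sum_{i>h}(r_i^b)^2\leq w_{h+1}W$. Lemma~\ref{L:round} therefore shows that
\begin{equation}\label{tol}
z\leq q_u\qquad\text{for}\quad u=\frac W{2\sqrt n}+\sqrt{w_{h+1}W\log k}.
\end{equation}
Taking $h=0$ and $z=q^{[n]}$ proves the first claim.

For the second, let $\tau=u_n/\Gamma$. The claim is trivial if $\tau\geq1$. Otherwise, take $x$ and $K$ from \eqref{xK} with $z=q^{[n]}$, let $U$ attain $\Gamma$, and put $x'=(1-\tau)x+\tau\one_U$. Then $x'_S\geq z-\lceil\tau s\rceil$, and for $b\in K$,
\[\ip{c^b}{x'}\leq\frac W{2\sqrt n}-\tau\Gamma=-\sqrt{w_1W\log k}.\]
Lemma~\ref{L:round} gives a set $V$ with $|V\cap S|\geq z-\lceil\tau s\rceil$ and $c_V^b\leq0$ for all $b\in K$. This set is not rejected, so $q\geq q^{[n]}-\lceil\tau s\rceil$.
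\end{proof}

\subsection*{Theorem \ref{T:main}}
\begin{proof}
The inequalities in (a) follow from Lemma~\ref{L:valid} and the definition of $\hat d^{(n)}$. If $h_n=m$, each $\V_z(v,A)$ contains a single set, so the bound is exact. This proves (a), and we may assume $h_n<m$ in (b) and (c).

For (b), the ordering of the weights gives $w_{h_n+1}\leq W/(n\log_2B)$. As $k\leq B$, the tolerance in \eqref{tol} is at most
\[\Big(\frac12+\sqrt{\log2}\Big)\frac W{\sqrt n}\leq\frac{3W}{2\sqrt n}.\]

For (c), note that $d^{[n]}$ does not depend on the weights, so we may apply Theorem~\ref{T:dist} with $w_i=\sigma$. Since $n\log_2B<m$, we have $\log k\leq(m/n)\log2$. Hence $u_n\leq3m\sigma/(2\sqrt n)$, and the claim follows from $\hat d^{(n)}\geq d^{[n]}$.

For (d), insert $2^{h_j}\leq2B^j$ into \eqref{cost} and sum over the steps $j\leq n$.
\end{proof}

\subsection*{Theorem \ref{T:exact}}
\begin{proof}
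The case $k=1$ follows from Lemma~\ref{L:valid}. In the reductions we specify the rows and set $t_i=0$ and $t_i^b=-c_i^b$. We regard a row as a linear form in $x=\one_V$.

(a) We adapt the textbook reduction from 3-SAT to subset sum. Take a formula with $\nu$ clauses of three literals. Introduce one coordinate for each variable, two slack coordinates $y_j,y_j'$ for each clause $j$, a coordinate $x_0$, and $s$ further coordinates forming $S$. Represent a positive literal by $x_i$ and a negated one by $x_0-x_i$. Define
\[F_j=(\text{sum of the literals of clause }j)+y_j+y_j'-3x_0,\qquad F_0=x_S-sx_0.\]
For binary $x$ and $j\geq1$, we have $|F_j|\leq5$.

Divide the clauses into $g=\lfloor k/2\rfloor$ groups of size at most $\nu'=\lceil\nu/g\rceil$. In each group, add the forms $F_j$ with coefficients $1,6,6^2,\ldots$. To the first of these sums also add $6^{\nu'}F_0$. Successive reduction modulo $6$ shows that a sum vanishes only if all its terms do. As rows take the $g$ sums, their negatives, $k-2g$ zero rows, and $B-1-k$ rows of ones.

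A non-empty set has a positive sum in each row of ones. It therefore escapes rejection exactly when $F_0=F_1=\ldots=F_\nu=0$. If it meets $S$, this forces $x_0=1$, $S\subseteq V$ and a true literal in every clause. Conversely, any satisfying assignment extends to such a set. Thus $d=0$ if the formula is satisfiable, and $d=s$ otherwise. The reduction is polynomial both for $s=1$ and for $s$ equal to the number of other coordinates. It has $\Gamma=0$, because it contains two opposite rows.

(b) With $s=1$, these instances have $m=O(\nu)$ and $R=O(6^{\nu/g})$. Since $k/g\leq3$, an algorithm as in the statement would decide satisfiability in time $6^{3\delta\nu}$ times a polynomial in $\nu$. This contradicts ETH if $\delta=\delta_0/8$.

(c) Take a CNF formula with $m-1$ variables and $k$ clauses, and let $B=\lceil k/\alpha\rceil$, so that $\lfloor\alpha B\rfloor=k$. Let $S$ consist of one extra coordinate $x_0$, and represent literals as in (a). Each clause gives the row $x_0-(\text{sum of its literals})$, and the other $B-1-k$ rows consist of ones. A set containing $S$ escapes rejection exactly when it satisfies the formula.
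\end{proof}

\subsection*{Theorem \ref{T:approx}}
\begin{proof}
Fix $\rho\geq12$ and $\epsilon\leq1/48$. Let $p$ be the largest odd integer not exceeding $\{\rho/(432\epsilon)\}^2$. We take $C\geq144$ so large that $\rho/\epsilon\geq C$ implies
\[p\geq3,\qquad p>12/\delta_0,\qquad p\geq\tfrac12\{\rho/(432\epsilon)\}^2.\]
Constants in $O(\cdot)$ may depend on $\alpha$, $\rho$ and $\epsilon$.

\emph{A clique problem.} Divide the $\nu$ clauses of a 3-CNF formula into $p$ groups of size at most $\lceil\nu/p\rceil$. Form a graph with $p$ classes of vertices. Class $j$ consists of the assignments to the variables of group $j$ that satisfy that group, padded with isolated vertices to size $D=8^{\lceil\nu/p\rceil}$. Join assignments in different classes if they are consistent. The formula is satisfiable exactly when there is a clique of size $p$. Let $G=pD$ be the number of vertices, and $E$ the number of non-adjacent pairs of distinct vertices.

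\emph{Encoding a clique by a set.} Identify each class with $\mathbb{F}_2^e$, where $2^e=D$. Let $I=\mathbb{F}_2^e\times\{-1,1\}^p$ and $L=|I|=2^pD$. For the vertex $g=(j,y)$ in class $j$, define a vector indexed by $I$:
\[\chi^g(\xi,\zeta)=\zeta_j(-1)^{\xi\cdot y}.\]
Given one vertex $g_j=(j,y_j)$ from each class, let $Y\subseteq I$ be the set on which $\sum_j\chi^{g_j}>0$. We claim that
\begin{equation}\label{maj}
\chi_Y^g=\begin{cases}\kappa&\text{if }g\in\{g_1,\ldots,g_p\},\\0&\text{otherwise,}\end{cases}\qquad\text{where }\kappa=D\binom{p-1}{(p-1)/2}.
\end{equation}
To see this, change coordinates to $(\xi,\zeta')$, where $\zeta'_j=\zeta_j(-1)^{\xi\cdot y_j}$. Then $Y=\{\sum_j\zeta_j'>0\}$ and $\chi^{(j,y)}=\zeta'_j(-1)^{\xi\cdot(y+y_j)}$. The sum over $\xi$ vanishes unless $y=y_j$. In the sum over $\zeta'$, all terms cancel except those in which the other $p-1$ signs add up to zero. This proves \eqref{maj}.

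The inequality $\binom{2j}{j}\geq4^j/(2\sqrt j)$ gives $\kappa\geq L/(3\sqrt p)$. Put $\gamma=12\epsilon L/\kappa$, so that $\gamma\leq36\epsilon\sqrt p\leq\rho/12$.

\emph{The statistics.} Let $M$ be the disjoint union of $S$, $U$ and $I$, each of size $L$. Every row $b$ equals $1$ on $S$, a constant $-\beta_b$ on $U$, and a vector $f^b$ on $I$. There are four types of rows.
\begin{center}
\begin{tabular}{llcc}
\toprule
type & number of rows & $\beta_b$ & $f^b$\\
\midrule
vertex & one for each vertex $g$ & $\frac12-12\epsilon$ & $-\gamma\chi^g$\\
pair & $G$ for each non-adjacent pair $\{g,g'\}$ & $\frac12+6\epsilon$ & $\gamma(\chi^g+\chi^{g'})/2$\\
free & $k-GE-p$ & $\frac12$ & $0$\\
blocked & all remaining rows & $\frac14$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Choose $B=\lceil(GE+G+1)/\min(\alpha,1-\alpha)\rceil$. Then $k$ and $B-1-k$ are both at least $GE+G$, so all these numbers are non-negative. Set $t_i=0$ and $t_i^b=-c_i^b$. Since $1/4\leq\beta_b\leq1$, we have $\Gamma\geq L/4=m/12$. All entries have absolute value at most $\max(1,\gamma)\leq\rho/12$, and the rows are not all equal. Hence $0<m\sigma\leq\rho\Gamma$.

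For $Y\subseteq I$, call $\beta_bL-f_Y^b$ the \emph{capacity} of row $b$. If $V\cap I=Y$, then $c_V^b$ is at least $|V\cap S|$ minus the capacity, with equality when $U\subseteq V$.

\emph{If there is a clique.} Take $Y$ from \eqref{maj}, and recall that $\gamma\kappa=12\epsilon L$. The $p$ vertex rows of the clique have capacity $L/2$, as do the free rows. Every pair row has capacity at least $L/2$, since at most one of its vertices is in the clique. These are $k$ rows. The union of $U$, $Y$ and half of $S$ is therefore not rejected, and
\begin{equation}\label{yes}
q\geq L/2.
\end{equation}

\emph{If there is no clique.} Suppose that, for some $Y$, at least $k$ rows have capacity above $L/2-3\epsilon L$. None of them is blocked, so at least $GE+p$ are vertex or pair rows. If the rows of one pair were missing, there would be at most $G(E-1)+G$ such rows. So all pair rows are included, and at least $p$ vertex rows.

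The included vertices satisfy $\gamma\chi_Y^g>9\epsilon L$, whereas every non-adjacent pair satisfies $\gamma(\chi_Y^g+\chi_Y^{g'})/2<9\epsilon L$. The included vertices thus form a clique, a contradiction. Hence, for every $u\geq0$,
\begin{equation}\label{no}
q_u\leq L/2-3\epsilon L+u.
\end{equation}

\emph{Conclusion.} Recall that $s=L$. For large $\nu$ we have $\epsilon L>2$. By \eqref{yes} and \eqref{no}, an approximation of $d$ within $\epsilon s+1$ then decides satisfiability. So does any number in $[d_{\epsilon L},d]$.

The input has size $mB=O(D^4)$, and $D=O(2^{3\nu/p})$. It can be built in time $2^{12\nu/p}$ times a polynomial in $\nu$, which is $O(2^{\delta_0\nu})$. An algorithm as in (a) would run in time
\[O\big(D^{4\delta\rho^2/\epsilon^2}\big)=O\big(2^{24\cdot432^2\delta\nu}\big).\]
For $\delta=\delta_0/(24\cdot432^2)$ this contradicts ETH, which proves (a).

For (b), use the construction with $\rho=12$ and with $3\epsilon$ in place of $\epsilon$. Its requirements hold because $\epsilon\leq1/C$ and $C\geq144$. All statistics lie in $[-1,1]$, and $3\epsilon L=\epsilon m$. The excluded exponent is $16\delta/\epsilon^2\geq\delta/\epsilon^2$.
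\end{proof}

\subsection*{Proposition \ref{P:lp}}
\begin{proof}
The indicator of a non-rejected set is feasible for some $K$, so $d^*\leq d$. Take an optimal $K$ and an optimal vertex $x$ of its polytope. There are only $k$ constraints besides those of the cube, so $x$ has at most $k$ fractional coordinates. Lemma~\ref{L:round} then gives $d^*\geq d_u$.

For the last claim we may assume that $\tau=u/\Gamma<1$. Let $U$ attain $\Gamma$. The point $(1-\tau)x+\tau\one_U$ lies in the polytope $\{x'\in[0,1]^m:\ip{c^b}{x'}\leq-u\text{ for }b\in K\}$. A vertex of this polytope that maximises $x'_S$ has $x'_S\geq\lfloor x_S\rfloor-\lceil\tau s\rceil$, and has at most $k$ fractional coordinates. Lemma~\ref{L:round} rounds it to a non-rejected set.
\end{proof}

\subsection*{Proposition \ref{P:dp}}
\begin{proof}
Round each $r_i^b$ down to a multiple $\tilde r_i^b$ of $u/m$, and let $\tilde d$ be closed testing for the rows $a+\tilde r^b$. Each sum decreases by at most $u$, so $d_u\leq\tilde d\leq d$.

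To compute $\tilde d$, fix $K$ and process the hypotheses in turn. For each attainable value of $(|V\cap S|,(\tilde r_V^b)_{b\in K})$, store the least $a_V$. The final table determines the largest $|V\cap S|$ with $a_V+\tilde r_V^b\leq0$ for all $b\in K$. By \eqref{W} and the Cauchy--Schwarz inequality, $\sum_i|r_i^b|\leq W$. Each $\tilde r_V^b$ therefore takes $O(m(1+W/u))$ values. There are $m$ stages, at most $m+1$ values of $|V\cap S|$, and a fixed number of sets $K$, which gives the stated cost.

If $\tilde d\neq d$, then $0<\lambda(\V_z)\leq u$ for $z=q+1\in\{1,\ldots,s\}$. This is impossible in case (a). For (b), note that when $z\geq1$,
\[\lambda(\V_z)=\min_{i\in S}\lambda(\{V\in\V_z:i\in V\}).\]
The $i$-th term equals $t_i$ plus a function of the other entries of the matrix. It lies in $(0,u]$ with probability at most $\eta u$. A union bound over $i$ and $z$ completes the proof.
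\end{proof}

\subsection*{Proposition \ref{P:gauss}}
\begin{proof}
All limits are almost sure. Since $S=M$, the collection $\V_z(v)$ consists of all sets of size $v$, for any $z\leq v$.

Fix a tuple $J=(b_1,\ldots,b_n)$, and let $\omega_J$ be the sum of the squared relative frequencies of its entries. The entries of $n^{-1}\sum_jc^{b_j}$ are independent with distribution $\mathcal N(\theta,1+\omega_J)$. Their empirical quantile function converges in $L^1(0,1)$ to the true one. Hence the sum of the $v$ smallest entries is $mG_J(v/m)+o(m)$, uniformly in $v$, where
\[G_J(p)=\theta p-\sqrt{1+\omega_J}\ \varphi(\Phi^{-1}(p)).\]

We have $\omega_J\geq1/n$, and so $G_J\leq G_n$, with equality when the entries of $J$ are distinct. In each of the $n$ quantiles, at most $n-1<k$ choices of the index repeat an earlier one. By backward induction, the iterated quantile of $G_J(p)$ is $G_n(p)$. As there are finitely many tuples,
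\begin{equation}\label{limit}
\ell_n(\V_z(v))=mG_n(v/m)+o(m),\qquad\text{uniformly in }z\leq v.
\end{equation}

Let $p_n<p<1$. Then $G_n$ has a positive minimum on $[p,1]$. By \eqref{limit} and Lemma~\ref{L:valid}, every branching shortcut of order $n$ eventually declares $q<\lceil pm\rceil$.

Now let $0<p<p_n$, $v=\lceil pm\rceil$ and $z\leq v$. A binary tree with $2^{o(m)}$ leaves has a leaf $\mathcal L$ at depth $o(m)$. Any set of size $v$ can be turned into a set of size $v$ in $\mathcal L$ by changing the membership of $o(m)$ hypotheses. Since $\max_b\|c^b\|=O(\sqrt m)$, the Cauchy--Schwarz inequality shows that this changes every $c_V^b$ by $o(m)$. Hence
\[\ell_n(\mathcal L\cap\V_z(v))\leq mG_n(p)+o(m)<0\]
eventually, and no $z\leq v$ is declared. This proves the second claim.

For closed testing, $q\leq q^{[k]}$ gives $\limsup q/m\leq p_k$. Conversely, fix $0<p<p_k$ and a set $K$ of $k$ rows, and let $\bar c$ be their average. Let $V$ contain the hypotheses for which $\bar c_i$ lies below the $p$-quantile of its distribution. Then $|V|/m\to p$. By the law of large numbers and the symmetry among the rows in $K$, we have $c_V^b/m\to G_k(p)<0$ for each $b\in K$. Eventually $V$ is not rejected, so $\liminf q/m\geq p$.
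\end{proof}

\end{document}
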